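\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\N{\mathbb{N}}
\def\Nb{\overline{\mathbb{N}}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\Gb{\overline{G}}
\def\one{\mathbf{1}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\begin{document}
\title{From the laws of holding times to blocking in large loss networks:\\
averaging and the insensitivity of trunk reservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large loss networks under admission control, with holding times which need not be exponential. Keeping track of the ages of calls, we extend the averaging principle of Hunt and Kurtz to all holding time laws with a density and a finite mean. We then determine whether trunk reservation is asymptotically insensitive. On a link shared by single-circuit calls, and more generally in hierarchical overflow networks, the stationary blocking probabilities converge to limits which involve these laws only through their means. This fails without a density: constant holding times can multiply the limiting acceptance probability by an arbitrarily large factor.
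\end{abstract}

\tableofcontents

\section{Introduction}

Loss networks describe systems in which a request either obtains at once the resources it needs or is turned away. Much of their practical value comes from insensitivity: when every call that fits is accepted, the stationary blocking probabilities depend on the holding times only through their means \cite{Sev57,BLL84}. Actual networks are controlled, however. The standard control is trunk reservation, which admits a call of low priority, or a call overflowing from another route, only if a prescribed number of circuits remain free \cite{Kel91}. It destroys the product form on which insensitivity rests.\\

The theory of controlled networks is largely asymptotic. When capacities and arrival rates grow together, Hunt and Kurtz \cite{HK94} proved an averaging principle: the numbers of calls evolve slowly, while the numbers of free circuits form a fast Markov chain in equilibrium. Bean, Gibbens and Zachary \cite{BGZ95,BGZ97} deduced limiting blocking probabilities under trunk reservation, and Hunt and Laws \cite{HL97} studied its asymptotic optimality. We refer to \cite{ZZ09} for a survey and to \cite{PW13} for a related averaging principle in queues. These results assume exponential holding times.

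For general service times, Kaspi and Ramanan \cite{KR11} obtained a law of large numbers for many-server queues in terms of ages, and its long time behavior is studied in \cite{AKKR21}. No fast chain has to be identified in that model. If all the calls on an isolated link have the same holding time law, trunk reservation gives an Erlang system with a state dependent arrival rate, which is insensitive \cite{Bru78}. This reduction is lost when the laws differ or when traffic overflows between links.

Two questions remain, and we know of no earlier answer to either. Does the averaging principle hold beyond exponential holding times? Does trunk reservation become insensitive in large systems, so that the exponential formulas can be used for other laws?\\

We first describe the answers for one link with about $NC$ circuits. Calls of type $r$ arrive at rate $N\kappa_r$ and are accepted if more than $\rho_r$ circuits are free, where $\min_r\rho_r=0$. They hold one circuit for a time with law $G_r$ and mean $\tau_r$. Suppose that $\sum_r\kappa_r\tau_r>C$ and that each $G_r$ has a density. We prove that the stationary number of free circuits converges in law to
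\begin{equation}\label{eq:intro1}
\pi^d(m)=\pi^d(0)\prod_{i=1}^m\frac{d}{\sum_r\kappa_r\one_{i>\rho_r}},\qquad m\in\N,
\end{equation}
where $d\in(0,\sum_r\kappa_r)$ is the unique solution of
\begin{equation}\label{eq:intro2}
\sum_r\kappa_r\tau_r\,\pi^d(m>\rho_r)=C.
\end{equation}
Only the means appear. Insensitivity holds in the same way for hierarchical overflow networks (Theorem~\ref{thm:insens}). It rests on an averaging principle valid for all networks and controls of the Hunt--Kurtz type (Theorem~\ref{thm:av}).

One might expect that a formula shared by all laws with a density also holds for constant holding times. It does not. We give a link with two types of calls and a parameter $L$, for which \eqref{eq:intro1}--\eqref{eq:intro2} yield an acceptance probability at most $\sqrt{3/L}$, whereas constant holding times yield at least $L^{-1/3}/192$ (Theorem~\ref{thm:det}).\\

The method comes from the work of Bansaye and Cloez \cite{BC21} on predators with non-exponential interaction times. They add ages to the state and average by means of occupation measures, following Kurtz \cite{Kur92}. Their key estimate bounds the mean occupation measure of the ages in terms of the survival function, and this allows them to integrate unbounded hazard rates. In their model the ages are fast. Here they are slow, and they drive a fast chain through the hazard rates. The corresponding estimate lets us approximate each hazard rate in $L^1$ of the survival function, so that no regularity is needed. Bounds of a similar kind are used in \cite{KR11}. To reach the stationary regime, we then show that the limiting equations dissipate a convex functional. This step is in the spirit of the Choquet--Deny theorem and of the entropy method of \cite{AKKR21}.\\

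Section~\ref{se:model} constructs the network and gives the estimates on ages. Section~\ref{se:scaling} contains the averaging principle and the insensitivity theorem. Examples, including constant holding times, are in Section~\ref{se:ex}.\\

{\bf Notation}. We write $\N=\{0,1,\dots\}$ and $\Nb=\N\cup\{\infty\}$, with $\infty\pm n=\infty$. The space $E=\Nb^J$ is countable, and compact for the product topology. The integral of $\varphi$ against $\nu$ is $\langle\varphi,\nu\rangle$. For a law $G_r$ on $(0,\infty)$, we set
$$\Gb_r(a)=G_r((a,\infty)),\qquad a_r=\sup\{a:\Gb_r(a)>0\},\qquad \|\varphi\|_r=\int_0^{a_r}|\varphi(a)|\,\Gb_r(a)\,da.$$

\section{The call based model}\label{se:model}

Fix $N\geq1$. The network has $J$ links, and link $j$ has $C^N_j$ circuits. There is a finite set $\mathcal R$ of types. Calls of type $r$ arrive according to a Poisson process of rate $N\kappa_r>0$ and require $A_{jr}\in\N$ circuits on link $j$, where the vector $A_r=(A_{jr})_j$ is not zero. Their holding times are independent, with law $G_r$ and mean $\tau_r\in(0,\infty)$.

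Let $M^N(t)\in\N^J$ be the vector of free circuits. A call of type $r$ arriving at time $t$ is accepted if $M^N(t-)\in\A_r$, and is lost otherwise. As in \cite{HK94}, the set $\A_r\subset\{m\in E:m\geq A_r\}$ does not depend on $N$ and is both open and closed in $E$. Any rule built from finitely many thresholds has this form. Alternative routing is included: a source with several possible routes is represented by one type per route, with the same arrival rate and disjoint acceptance sets.

\subsection{Construction and stationary regime}

The time set is $I=[0,\infty)$ in the \emph{transient regime} and $I=\R$ in the \emph{stationary regime}. The offered calls are the atoms $(s,u)$ of independent Poisson measures $\mathcal Q^N_r$ on $I\times(0,\infty)$, with intensities $N\kappa_r\,ds\,G_r(du)$. Here $s$ is the arrival time and $u$ the holding time.

The age of a call is the time elapsed since its arrival. Let $\nu^N_r(t)$ be the measure on $[0,a_r)$ which puts mass $1/N$ at the age of each call of type $r$ in progress. In the transient regime, some calls are present at time $0$, independently of the $\mathcal Q^N_r$. Given their ages $b_i$, their total holding times $S_i$ are independent, with law $G_r$ conditioned to exceed $b_i$. Thus
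\begin{align}
\langle\varphi,\nu^N_r(t)\rangle&=\frac1N\sum_i\varphi(b_i+t)\one_{S_i>b_i+t}\nonumber\\
&\quad+\frac1N\int_{s\in I,\,s\leq t}\varphi(t-s)\one_{u>t-s}\one_{\A_r}(M^N(s-))\,\mathcal Q^N_r(ds,du),\label{eq:sde}\\
M^N_j(t)&=C^N_j-N\sum_rA_{jr}\,x^N_r(t),\qquad x^N_r(t)=\langle1,\nu^N_r(t)\rangle.\label{eq:M}
\end{align}
The sum in \eqref{eq:sde} is over the initial calls of type $r$. In the stationary regime, all terms which involve initial calls are omitted, here and below.

\begin{prop}\label{prop:ex}
In both regimes, \eqref{eq:sde}--\eqref{eq:M} has a unique solution. For $I=\R$ it is stationary, and it gives the unique stationary law of the network.
\end{prop}

\begin{proof}
On $[0,\infty)$, arrivals do not accumulate and are treated one after the other. On $\R$, consider the infinite-server system which accepts all offered calls. It is empty at a given time with probability $\exp(-N\sum_r\kappa_r\tau_r)>0$. By ergodicity, it is empty at arbitrarily early and arbitrarily late times. The network must be empty at these times, which determines it as a shift-covariant function of the past arrivals. A transient solution with the same arrivals coincides with this one from the first such time at which its initial calls have all left.
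\end{proof}

This construction needs no density. Except in Section~\ref{se:det}, we make the following assumption.

\begin{assumption}\label{hyp:1}
Each $G_r$ has a density $g_r$. There is $c\geq\max_r\kappa_r$ such that, in the transient regime, $\E\,\nu^N_r(0)(da)\leq c\,\Gb_r(a)\,da$ for all $r$ and $N$.
\end{assumption}

The second condition holds, for instance, when the network starts empty. The hazard rate $h_r=g_r/\Gb_r$ is only a Borel function on $[0,a_r)$. All that we use about it is $\|h_r\|_r=1$.

\subsection{First estimates on ages}

Let $\mathfrak G$ be the set of measures on $I\times E$ whose first marginal is the Lebesgue measure. It is compact and metrizable for the vague topology. The occupation measure of the free circuits is
$$\Gamma^N(dt,dm)=dt\,\delta_{M^N(t)}(dm)\in\mathfrak G.$$
Let $\omega=(\nu(0),\Gamma)$, where $\Gamma\in\mathfrak G$ and each $\nu_r(0)$ is a finite measure on $[0,a_r)$. Finite measures carry the narrow topology. We define $\nu_r^\omega(t)$ by
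\begin{align}
\langle\varphi,\nu^\omega_r(t)\rangle&=\int\varphi(a+t)\frac{\Gb_r(a+t)}{\Gb_r(a)}\,\nu_r(0)(da)\nonumber\\
&\quad+\kappa_r\int_{s\in I,\,s\leq t}\varphi(t-s)\,\Gb_r(t-s)\,\Gamma(ds\times\A_r).\label{eq:nu}
\end{align}
If $\omega$ is random and $\E\,\nu_r(0)(da)\leq c\,\Gb_r(a)da$, the first term accounts for ages above $t$ and the second for ages below $t$. Hence, for every Borel function $\varphi$,
\begin{equation}\label{eq:mean}
\E\,\langle|\varphi|,\nu^\omega_r(t)\rangle\leq c\,\|\varphi\|_r.
\end{equation}
This also holds in the stationary regime. We set $\omega^N=(\nu^N(0),\Gamma^N)$.

\begin{lem}\label{lem:ages}
For $t\in I$ and any Borel function $\varphi$, we have $\E\,\langle|\varphi|,\nu^N_r(t)\rangle\leq c\|\varphi\|_r$. If $\varphi$ is bounded, then
$$\E\Big[\big(\langle\varphi,\nu^N_r(t)\rangle-\langle\varphi,\nu^{\omega^N}_r(t)\rangle\big)^2\Big]\leq\frac cN\,\|\varphi^2\|_r.$$
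\end{lem}

\begin{proof}
Use the filtration in which the holding time of a call is revealed at its arrival, or at time $0$ for an initial call. Let $\varphi$ be bounded. Subtracting \eqref{eq:nu} from \eqref{eq:sde} leaves two terms. Given the initial ages, the first is a sum of independent centered variables. The second is the integral of a predictable function against the compensated measure of $\mathcal Q^N_r$. These terms are centered and orthogonal, and their second moments add up to at most $N^{-1}\E\langle\varphi^2,\nu_r^{\omega^N}(t)\rangle$. In particular, $\nu^N_r(t)$ and $\nu_r^{\omega^N}(t)$ have the same mean measure. Both claims follow from \eqref{eq:mean}.
\end{proof}

For $d\in\R_+^{\mathcal R}$, we introduce the generator on $E$
\begin{equation}\label{eq:L}
\mathcal L_df(m)=\sum_r\kappa_r\one_{\A_r}(m)\big(f(m-A_r)-f(m)\big)+\sum_rd_r\big(f(m+A_r)-f(m)\big).
\end{equation}
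It maps $C(E)$ into itself. Let $D^N_r(t)=\langle h_r,\nu^N_r(t)\rangle$.

\begin{lem}\label{lem:gen}
For $f\in C(E)$ and $s<t$ in $I$,
$$\E\left|\int_s^t\mathcal L_{D^N(v)}f(M^N(v))\,dv\right|\leq2\|f\|_\infty\left(\frac1N+\sqrt{\frac{2c|\mathcal R|(t-s)}{N}}\right).$$
\end{lem}

\begin{proof}
Now use the filtration generated by the initial ages and by the past arrivals and departures. In it, a call of type $r$ and age $a$ ends with intensity $h_r(a)$, so departures of type $r$ have intensity $ND_r^N$. By Lemma~\ref{lem:ages}, $\E D^N_r(v)\leq c$. Therefore
$$f(M^N(t))-f(M^N(s))-N\int_s^t\mathcal L_{D^N(v)}f(M^N(v))\,dv$$
is a martingale in $t$. Its jumps are bounded by $2\|f\|_\infty$ and occur at mean rate at most $2cN|\mathcal R|$. Its variance is thus at most $8cN|\mathcal R|\,\|f\|_\infty^2(t-s)$, and we divide by $N$.
\end{proof}

\section{Large capacities and averaging}\label{se:scaling}

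\subsection{Limiting dynamics and insensitivity}

We let $N\to\infty$ and suppose that $C^N_j/N\to C_j\in(0,\infty)$ for every $j$.

\begin{thm}\label{thm:av}
Under Assumption~\ref{hyp:1}, the sequence $(\omega^N)$ is tight. Let $\omega=(\nu(0),\Gamma)$ be its limit in law along a subsequence. Write $\Gamma(dt,dm)=dt\,\pi_t(dm)$ and
$$K_r(t)=\kappa_r\pi_t(\A_r),\qquad x_r(t)=\langle1,\nu^\omega_r(t)\rangle,\qquad D_r(t)=\langle h_r,\nu^\omega_r(t)\rangle.$$
\begin{itemize}
\item[i)] Along this subsequence, $x^N$ converges in law to $x$ for the locally uniform topology. Moreover $\langle\varphi,\nu_r^N(t)\rangle$ converges in law to $\langle\varphi,\nu_r^\omega(t)\rangle$ whenever $t\in I$ and $\|\varphi\|_r<\infty$.
\item[ii)] Almost surely, for almost every $t$, the law $\pi_t$ is invariant for $\mathcal L_{D(t)}$.
\item[iii)] Almost surely, for almost every $t$ and every $j$, we have $\sum_rA_{jr}x_r(t)\leq C_j$, and $\pi_t(m_j=\infty)=1$ if the inequality is strict.
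\end{itemize}
\end{thm}

The quantities $K_r$ and $D_r$ are the limiting rates of admission and departure. In the stationary regime, $\Gamma$ is invariant in law under time shifts, and \eqref{eq:nu} gives
\begin{equation}\label{eq:conv}
x_r(t)=\int_0^\infty K_r(t-a)\Gb_r(a)\,da,\qquad D_r(t)=\int_0^\infty K_r(t-a)g_r(a)\,da.
\end{equation}
Then $x$ and $D$ are continuous, bounded and stationary. By Fubini's theorem, $x_r$ is absolutely continuous with $x_r'=K_r-D_r$.\\

We now turn to trunk reservation in hierarchical networks.

\begin{assumption}\label{hyp:2}
The types are partitioned into sets $\mathcal R_1,\dots,\mathcal R_J$. A call of type $r\in\mathcal R_j$ uses one circuit on link $j$ and nothing else, and
$$\A_r=\{m\in E:\ (m_1,\dots,m_{j-1})\in B_r,\ m_j>\rho_r\},$$
where $\rho_r\in\N$ and $B_r$ is an open and closed subset of $\Nb^{j-1}$.
\end{assumption}

For $J=1$, this is the link described in the introduction. In general it covers sources which try a list of links in increasing order, with a reservation level on each. The holding time law may depend on both the source and the link.

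The limit is built link by link, the preceding links acting as a random environment. Let $Q$ be an irreducible chain with bounded rates on a countable set $S$, with invariant probability $\pi$. Consider finitely many types $r$, with sets $B_r\subset S$, and put
$$\eta_r=\kappa_r\pi(B_r),\qquad\Lambda=\sum_r\eta_r.$$
For $d\geq0$, let $Q^d$ be the following chain on $S\times\Nb$. The coordinate $z\in S$ moves according to $Q$. The coordinate $n$ increases by one at rate $d$, and decreases by one at rate $\sum_r\kappa_r\one_{z\in B_r,\,n>\rho_r}$.

\begin{lem}\label{lem:env}
Suppose that $\Lambda>0$.
\begin{itemize}
\item[i)] For $0<d<\Lambda$, the chain $Q^d$ has a unique invariant probability $\pi^d$ on $S\times\N$, and it is irreducible on the set of atoms of $\pi^d$. For $d=\Lambda$, it has no invariant probability on $S\times\N$.
\item[ii)] Set $k_r(d)=\kappa_r\pi^d(z\in B_r,\,n>\rho_r)$ for $0<d<\Lambda$, with $k_r(0)=0$ and $k_r(\Lambda)=\eta_r$. Each $k_r$ is non-decreasing on $[0,\Lambda]$, and $\sum_rk_r(d)=d$. In particular, each $k_r$ is $1$-Lipschitz.
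\item[iii)] Let $d\in[0,\Lambda]$, let $p$ be an invariant probability of $Q^d$ on $S\times\Nb$, and let $\theta=p(n<\infty)$. The restriction of $p$ to $\{n=\infty\}$ is $(1-\theta)\,\pi\otimes\delta_\infty$, and
$$\kappa_r\,p(z\in B_r,\,n>\rho_r)=\theta k_r(d)+(1-\theta)\eta_r.$$
\end{itemize}
\end{lem}

Let $S_0$ be a single point. Suppose that an irreducible chain $Q_{j-1}$ on $S_{j-1}\subset\Nb^{j-1}$ has been defined, with invariant probability $\Pi_{j-1}$. Take it as environment for the types of $\mathcal R_j$, with the sets $B_r\cap S_{j-1}$. This gives $\eta_r$, $\Lambda_j$ and $k_r$. If $\Lambda_j=0$, we set $k_r(0)=0$. The function $\sum_r\tau_rk_r$ is continuous and strictly increasing, so there is a unique $d_j\in[0,\Lambda_j]$ such that
\begin{equation}\label{eq:dj}
\sum_{r\in\mathcal R_j}\tau_rk_r(d_j)=\min\Big(C_j,\sum_{r\in\mathcal R_j}\tau_r\eta_r\Big).
\end{equation}
If $d_j<\Lambda_j$, then $d_j>0$ and we set $\Pi_j=\pi^{d_j}$. Otherwise we set $\Pi_j=\Pi_{j-1}\otimes\delta_\infty$. Finally, $S_j$ is the set of atoms of $\Pi_j$, and $Q_j$ is the restriction of $Q_{j-1}^{d_j}$ to $S_j$. The laws $G_r$ enter this construction only through their means $\tau_r$.

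\begin{thm}\label{thm:insens}
Under Assumptions~\ref{hyp:1} and~\ref{hyp:2}, in the stationary regime, the following holds as $N\to\infty$.
\begin{itemize}
\item[i)] $M^N(0)$ converges in law in $E$ to $\Pi_J$. The probability that a call of type $r$ is accepted converges to $\Pi_J(\A_r)$, which depends on the holding time laws only through their means.
\item[ii)] If $\|\varphi\|_r<\infty$, then $\langle\varphi,\nu^N_r(0)\rangle$ converges in probability to
$$\kappa_r\,\Pi_J(\A_r)\int_0^{a_r}\varphi(a)\Gb_r(a)\,da.$$
\end{itemize}
\end{thm}

\subsection{Proofs}

The main point in Theorem~\ref{thm:av} is to pass to the limit in the product of an irregular function of the ages and a function of the fast variable.

\begin{lem}\label{lem:prod}
The sequence $(\omega^N)$ is tight. Along a subsequence on which it converges in law to $\omega$, we have
\begin{align*}
\langle\varphi,\nu^N_r(t)\rangle&\longrightarrow\langle\varphi,\nu^\omega_r(t)\rangle,\\
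\int_s^t\langle\varphi,\nu^N_r(v)\rangle F(M^N(v))\,dv&\longrightarrow\int_{[s,t]\times E}\langle\varphi,\nu^\omega_r(v)\rangle F(m)\,\Gamma(dv,dm)
\end{align*}
in law. The convergence is joint with that of $\omega^N$, for any finite family of types $r$, times $s<t$, functions $F\in C(E)$ and Borel functions $\varphi$ with $\|\varphi\|_r<\infty$.
\end{lem}

\begin{proof}
The set $\mathfrak G$ is compact, and the mean of $\nu^N_r(0)$ is dominated by the finite measure $c\Gb_r(a)da$. This gives tightness. By Fatou's lemma the domination passes to the limit, so $\omega$ satisfies \eqref{eq:mean}.

Suppose first that $\varphi$ is continuous with compact support in $(0,a_r)$, and extend it by zero. By Lemma~\ref{lem:ages}, we may replace $\nu^N_r$ by $\nu_r^{\omega^N}$ in the left-hand sides, with an error tending to $0$ in $L^1$. The two integrands in \eqref{eq:nu}, namely
$$a\mapsto\varphi(a+t)\frac{\Gb_r(a+t)}{\Gb_r(a)}\qquad\text{and}\qquad(s,m)\mapsto\varphi(t-s)\Gb_r(t-s)\one_{\A_r}(m),$$
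are continuous with compact support. They depend continuously on $t$ for the uniform norm. Hence $\omega\mapsto\langle\varphi,\nu^\omega_r(\cdot)\rangle$ is continuous with values in $C(I)$, for the locally uniform topology. Measures of $\mathfrak G$ do not charge $\{s,t\}\times E$, so both right-hand sides are continuous functions of $\omega$. The continuous mapping theorem applies.

For a general $\varphi$ and $\varepsilon>0$, choose $\psi$ continuous with compact support in $(0,a_r)$ such that $\|\varphi-\psi\|_r\leq\varepsilon$. By Lemma~\ref{lem:ages} and \eqref{eq:mean}, replacing $\varphi$ by $\psi$ changes each of the four expressions by at most $c\varepsilon(1+(t-s)\|F\|_\infty)$ in $L^1$, uniformly in $N$. We conclude by \cite[Theorem 3.2]{Bil99}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:av}]
Lemma~\ref{lem:prod} gives tightness, the second statement of i), and the convergence of the finite dimensional laws of $x^N$, since $\|1\|_r=\tau_r<\infty$. The limit $x$ is continuous by \eqref{eq:nu}. Moreover, the increments of $x^N_r$ are bounded above by those of $N^{-1}$ times a Poisson process of rate $N\kappa_r$. The oscillation of $x^N_r$ between two points of a grid is therefore controlled by its values at these points and by this Poisson process. Letting the mesh tend to $0$ gives locally uniform convergence.

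For ii), we apply Lemma~\ref{lem:prod} with $\varphi=h_r$ and $F=f(\cdot+A_r)-f$. The arrival part of \eqref{eq:L} contributes a continuous function of $\Gamma^N$. With Lemma~\ref{lem:gen}, we obtain
$$\int_s^t\langle\mathcal L_{D(v)}f,\pi_v\rangle\,dv=0\qquad\text{a.s.}$$
Take $s,t$ rational and $f$ in a countable dense subset of $C(E)$. By \eqref{eq:mean}, $D$ is a.s. locally integrable. So a.s., for almost every $v$, we have $\langle\mathcal L_{D(v)}f,\pi_v\rangle=0$ for all $f\in C(E)$. The indicator of a point of $E$ is a bounded pointwise limit of continuous functions. By dominated convergence, $\pi_v$ satisfies all the balance equations. As the rates are bounded, it is invariant.

The inequality in iii) follows from i) and \eqref{eq:M}. For $n\in\N$, the integral of $N^{-1}M^N_j\one_{M^N_j\leq n}$ over $[s,t]$ is at most $n(t-s)/N$. Using \eqref{eq:M} and Lemma~\ref{lem:prod} with $\varphi=1$, we get
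$$\int_s^t\Big(C_j-\sum_rA_{jr}x_r(v)\Big)\pi_v(m_j\leq n)\,dv=0\qquad\text{a.s.}$$
The integrand is non-negative and $n$ is arbitrary, which proves iii).
\end{proof}

We next study one link in its environment.

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Let $p$ be an invariant probability on $S\times\N$. Its first marginal is $\pi$. Equating the flows between the levels $n$ and $n+1$ and summing over $n$ gives
\begin{equation}\label{eq:flux}
d=\sum_r\kappa_r\,p(z\in B_r,\,n>\rho_r).
\end{equation}
Let $r_0$ minimize $\rho_r$ among the types with $\eta_r>0$. For $d>0$, the set $S\times\{n\in\N:n\geq\rho_{r_0}\}$ is closed and irreducible, and it is reached a.s. from every state of $S\times\N$. Hence $p$ is unique, and it charges $B_{r_0}\times\{\rho_{r_0}\}$. Then \eqref{eq:flux} forces $d<\Lambda$.

Conversely, let $0<d<\Lambda$. Construct the chain from a stationary environment, a Poisson process of rate $d$ for the upward jumps, and Poisson arrivals of rates $\kappa_r$. Let $V(t)$ be the number of upward jumps up to time $t$, minus the number of arrivals, of any type $r$, which occur while $z\in B_r$. The process $V$ has stationary ergodic increments, with mean $d-\Lambda<0$ per unit time. Starting from $n=0$,
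$$\big(n(t)-\max_r\rho_r\big)^+\leq V(t)-\inf_{0\leq s\leq t}V(s).$$
The right-hand side is tight by Loynes' argument \cite{Loy62}. So the chain is positive recurrent on its closed class, and i) is proved.

For $0<d<d'<\Lambda$, run $Q^d$ and $Q^{d'}$ from the same state, with the same environment and the same arrivals. Give the second chain additional upward jumps at rate $d'-d$. All steps have size one, and the two chains make the same downward steps when $n=n'$. Thus $n\leq n'$ at all times, and the ergodic theorem gives $k_r(d)\leq k_r(d')$. Together with $0\leq k_r\leq\eta_r$ and \eqref{eq:flux}, this proves ii).

There is no transition between $S\times\N$ and $S\times\{\infty\}$, so the restrictions of an invariant probability to these sets are invariant. The second one is a multiple of $\pi\otimes\delta_\infty$. The first one is given by i) if $d>0$. If $d=0$, it gives no mass to $\{z\in B_r,\,n>\rho_r\}$, by \eqref{eq:flux}. This proves iii).
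\end{proof}

The last ingredient rules out persistent oscillations of the departure rate.

\begin{lem}\label{lem:const}
Let $k_r$ be finitely many non-decreasing functions on $[0,\Lambda]$ with $\sum_rk_r(y)=y$. Let $(Y(t))_{t\in\R}$ be a continuous stationary process with values in $[0,\Lambda]$ such that
\begin{equation}\label{eq:renewal}
Y(t)=\sum_r\int_0^\infty k_r(Y(t-a))\,g_r(a)\,da,\qquad t\in\R.
\end{equation}
Then $Y$ is almost surely constant in time.
\end{lem}

\begin{proof}
Each $k_r$ is $1$-Lipschitz. Let $H_r(y)=\int_0^yu\,k_r'(u)\,du$. For $y,w\in[0,\Lambda]$,
\begin{align*}
y\big(k_r(y)-k_r(w)\big)-H_r(y)+H_r(w)&=\int_w^y(y-u)\,k_r'(u)\,du\\
&\geq\int_w^y\big(k_r(y)-k_r(u)\big)k_r'(u)\,du\\
&=\tfrac12\big(k_r(y)-k_r(w)\big)^2,
\end{align*}
whichever of $y$ and $w$ is larger. Take $y=Y(0)$ and $w=Y(-a)$, integrate against $g_r(a)da$, sum over $r$ and take expectations. The first term vanishes by \eqref{eq:renewal} and $\sum_rk_r(y)=y$. The terms in $H_r$ cancel by stationarity. Hence
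$$\sum_r\int_0^\infty\E\Big[\big(k_r(Y(0))-k_r(Y(-a))\big)^2\Big]g_r(a)\,da=0.$$
For each $r$, the set of $a\in\R$ such that $k_r(Y(-a))=k_r(Y(0))$ a.s. thus has positive Lebesgue measure. It is closed by continuity, and it is a subgroup by stationarity. It is therefore $\R$. Summing over $r$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insens}]
Let $\Gamma$ be a limit point given by Theorem~\ref{thm:av}. We show by induction on $j$ that a.s., for almost every $t$, the law of $(m_1,\dots,m_j)$ under $\pi_t$ is $\Pi_j$, and $\sum_{r\in\mathcal R_j}D_r(t)=d_j$. Suppose that this holds for the links before $j$. Below, sums are over $r\in\mathcal R_j$, and
$$Y=\sum_rD_r,\qquad K=\sum_rK_r,\qquad X=\sum_rx_r.$$
The induction hypothesis gives $K_r\leq\eta_r$ a.e., so $Y\leq\Lambda_j$ by \eqref{eq:conv}. If $\Lambda_j=0$, then $Y=0$ and $X=0<C_j$, and the claim follows from Theorem~\ref{thm:av}~iii). We now suppose that $\Lambda_j>0$.

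By Assumption~\ref{hyp:2}, the first $j$ coordinates of the chain \eqref{eq:L} form a Markov chain on their own. For almost every $t$, their law under $\pi_t$ is carried by $S_{j-1}\times\Nb$ and is invariant for $Q_{j-1}^{Y(t)}$. Put $\theta(t)=\pi_t(m_j<\infty)$. By Lemma~\ref{lem:env},
\begin{equation}\label{eq:Kr}
K_r=\theta k_r(Y)+(1-\theta)\eta_r,\qquad X'=K-Y=(1-\theta)(\Lambda_j-Y)\geq0
\end{equation}
almost everywhere. The process $X$ is thus non-decreasing. It is also bounded and stationary, so it is constant. Hence, for almost every $t$, either $\theta(t)=1$ or $Y(t)=\Lambda_j$. In both cases $K_r(t)=k_r(Y(t))$.

By \eqref{eq:conv}, $Y$ satisfies \eqref{eq:renewal}. Lemma~\ref{lem:const} shows that $Y$ equals a possibly random constant $y$, and then $X=\sum_r\tau_rk_r(y)\leq C_j$. There are two cases.

If $y<\Lambda_j$, then $\theta=1$ a.e., so $X=C_j$ by Theorem~\ref{thm:av}~iii). Comparing with \eqref{eq:dj} gives $y=d_j$, and the law of the first $j$ coordinates is $\pi^{d_j}=\Pi_j$.

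If $y=\Lambda_j$, then $\sum_r\tau_r\eta_r\leq C_j$, so again $y=d_j$. Lemma~\ref{lem:env} gives $\theta=0$, and the law of the first $j$ coordinates is $\Pi_{j-1}\otimes\delta_\infty=\Pi_j$. This completes the induction.

The only limit point is thus $\Gamma=dt\otimes\Pi_J$, and the whole sequence converges. For $F\in C(E)$, stationarity and bounded convergence give
$$\E F(M^N(0))=\E\int_{[0,1]\times E}F(m)\,\Gamma^N(dt,dm)\longrightarrow\langle F,\Pi_J\rangle.$$
Since Poisson arrivals see time averages, the choice $F=\one_{\A_r}$ completes i). Assertion ii) follows from Theorem~\ref{thm:av}~i) and \eqref{eq:nu}.
\end{proof}

\section{Examples and comments}\label{se:ex}

\subsection{Classical setting: exponential holding times}

If $G_r$ is exponential, then $h_r=1/\tau_r$ and $D_r=x_r/\tau_r$. Giving the initial calls independent ages with law $G_r$ fulfills Assumption~\ref{hyp:1}, whatever their number. Theorem~\ref{thm:av} then reduces to the equation $x_r'=\kappa_r\pi_t(\A_r)-x_r/\tau_r$ of \cite{HK94}. Already in this case, the limiting equations of a general network need not have a unique solution \cite{Hun95}. This is why the theorem is stated for limit points.

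\subsection{General holding times on one link and with overflow}

For $J=1$, the environment is trivial and $Q^d$ is a birth and death chain. Theorem~\ref{thm:insens} gives \eqref{eq:intro1}--\eqref{eq:intro2} when $\sum_r\kappa_r\tau_r>C$, and vanishing blocking otherwise. The formulas known from \cite{BGZ95} for exponential laws therefore hold for log-normal, uniform or finite-mean Pareto laws, which may differ between types.

The transient limit of this link, started empty, is also determined. We have $Y\leq\Lambda$, and \eqref{eq:Kr} shows that the occupancy is non-decreasing. Let $t_0$ be the first time at which $\sum_r\kappa_r\int_0^{t_0}\Gb_r=C$, or $t_0=\infty$ if there is none. Then $K_r=\kappa_r$ before $t_0$ and $K_r=k_r(Y)$ afterwards, with
$$Y(t)=\sum_r\int_0^tK_r(s)\,g_r(t-s)\,ds.$$
Since the $k_r$ are Lipschitz, this Volterra equation has a unique solution. So $x^N$ converges to a deterministic limit, which does depend on the full laws $G_r$.

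Consider now a primary link with about $NC_1$ circuits, offered calls at rate $N\kappa$ with mean $\tau$, where $\kappa\tau>C_1$. Its blocked calls overflow to a final link, whose direct traffic is protected by trunk reservation. In the stationary limit and on the time scale $1/N$, the free circuits of the primary link behave as an $M/M/1$ queue with arrival rate $C_1/\tau$ and service rate $\kappa$. The final link receives overflow calls at rate $\kappa$ while this queue is empty. Thus the overflow stream remains bursty, but its effect on blocking depends only on the mean holding times.

\subsection{Influence of the law: constant holding times}\label{se:det}

Take one link with $N$ circuits and two types of single-circuit calls, with
$$\kappa_1=\tfrac12,\quad\rho_1=0,\quad\tau_1=1,\qquad\qquad\kappa_2=1,\quad\rho_2=1,\quad\tau_2=L.$$
The holding times of type $2$ are exponential. Let $P^N=\P(M^N(0)\geq1)$ be the stationary probability that a call of type $1$ is accepted.

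\begin{thm}\label{thm:det}
Let $L\geq27$.
\begin{itemize}
\item[i)] If $G_1$ has a density, then $\lim_{N\to\infty}P^N\leq\sqrt{3/L}$.
\item[ii)] If $G_1=\delta_1$, then $P^N\geq L^{-1/3}/192$ for all $N\geq L$.
\end{itemize}
In particular, for large $L$, the conclusion of Theorem~\ref{thm:insens} fails for constant holding times.
\end{thm}

The reason is that a circuit which carries successive calls of type $1$ keeps its phase modulo $1$, up to small random delays. These phases behave as coalescing random walks, fed by the departures of type $2$. The exponent $1/3$ is the one known for one-dimensional coalescence with a source of particles \cite{DbA89}. The proof below does not use that result.

\begin{proof}
i) Write $p_i=\pi^d(m\geq i)$ for the limit \eqref{eq:intro1}. We have $p_2=(2d/3)p_1$, and $d\geq p_1/2$ by \eqref{eq:flux}. Besides, $Lp_2\leq1$ by \eqref{eq:intro2}. Hence $p_1^2/3\leq p_2\leq1/L$.

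ii) Let $n_1,n_2$ be the numbers of calls in progress and $M=N-n_1-n_2$. By Little's formula, $\E n_1\leq N/2$ and $\E n_2=NL\,\P(M\geq2)$. As $n_2\leq N$, we get $\P(M\geq2)\leq1/L$, and so $\E M\leq1+N/L$. Thus
$$\E n_2\geq\frac N2-1-\frac NL\geq\frac N3.$$
We now multiply all times by $N$, and use the filtration of past arrivals and departures. Calls of type $1$ arrive at rate $1/2$ and last exactly $N$. Departures of type $2$ have intensity $n_2/(NL)$, which is at most $1/L$ and has mean at least $1/(3L)$.

Let $\Phi(t)$ be $N$ plus the time of the first arrival of type $1$ after $t$. Suppose that a departure occurs at time $t$. Calls of type $2$ cannot take the last free circuit, so the next call of type $1$ is accepted. It leaves at time $\Phi(t)$. By iteration, $\Phi^i(t)$ is a departure time of type $1$ for every $i\geq1$. For a stopping time $\sigma$, the strong Markov property of the arrivals gives, on $\{\sigma<\infty\}$,
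\begin{equation}\label{eq:walk}
\Phi^i(\sigma)=\sigma+i(N+2)+\sum_{l=1}^i(e_l-2),
\end{equation}
where the $e_l$ are independent exponential variables with mean $2$, independent of the past at $\sigma$.

Set $w=L^{1/3}$ and $T=\lfloor w^2/8\rfloor$, so that $T\geq w^2/16$. The intervals
$$U_i=[-i(N+2),\,-i(N+2)+w),\qquad1\leq i\leq T,$$
are disjoint, with total length $\ell=wT\leq L/8$. Let $Z$ count the departures of type $2$ in their union. The bounds on the intensity give $\E Z\geq\ell/(3L)$ and $\E[Z(Z-1)]\leq(\ell/L)^2$. Therefore
$$\P(Z\geq1)\geq\E Z-\tfrac12\E[Z(Z-1)]\geq\frac{\ell}{3L}-\frac{\ell}{16L}\geq\frac{\ell}{4L}.$$
On $\{Z\geq1\}$, let $\sigma$ be the first of these departures and let $U_i$ be the interval containing it. Given the past at $\sigma$, the sum in \eqref{eq:walk} is centered with variance $4i\leq w^2/2$. By Chebyshev's inequality, it lies in $[-w,w]$ with conditional probability at least $1/2$, and then $\Phi^i(\sigma)\in[-w,2w]$.

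So $[-w,2w]$ contains a departure of type $1$ with probability at least $\ell/(8L)$. By stationarity, the mean number of such departures is $3wP^N/2$. It follows that
$$P^N\geq\frac{\ell}{12wL}=\frac{T}{12L}\geq\frac{L^{-1/3}}{192}.\qedhere$$
\end{proof}

\subsection{Discussion and extensions}

Gamma laws with mean $1$ approach $\delta_1$ as their shape parameter grows, and all of them give the same limit in Theorem~\ref{thm:insens}. Theorem~\ref{thm:det} shows that this limit can be far from the behavior under constant holding times. Free circuits fluctuate on the time scale $1/N$, so it is natural to expect that the exponential formulas are accurate only when the holding times are spread over a much longer scale. We have not quantified this, nor optimized the constants in Theorem~\ref{thm:det}. Other laws without a density are not treated.

Theorem~\ref{thm:av} applies to calls which use several circuits or several links, but Theorem~\ref{thm:insens} does not. In any network, a constant solution of \eqref{eq:conv} satisfies $D_r=K_r$ and $x_r=\tau_rK_r$. The equilibria of the limiting equations are therefore always insensitive. For laws with a density, the limiting blocking probabilities could thus be sensitive only through persistent oscillations or through the selection among several equilibria. Whether this happens under trunk reservation with multi-link routes remains open.

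\end{document}
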